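\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\title{On harmonic and invariant measures of affine solenoids:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newenvironment{dem}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defn}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rem}{Remark}

\def\R{{\mathbb R}}
\def\bH{{\mathbb H}}
\def\cP{{\mathcal P}}
\def\im{{\rm Im}\,}

\begin{document}

\maketitle

\begin{abstract}
The hull of a non-periodic tiling of finite affine type of the hyperbolic plane is a solenoid whose
leaves are the orbits of the affine group. S. Petite proved that a finite measure on such a solenoid
is harmonic exactly when it is invariant under this group. We give a short proof of this theorem
from the definition of a harmonic measure. It uses Euler's relation for homogeneous functions and
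the minimum principle in a half-disc. It needs no disintegration of measures, no heat diffusion and
no integral representation of harmonic functions.
\end{abstract}

\section{Introduction}

Let $\bH^2$ be the half-plane $\{(x,y)\ |\ y>0\}$ with its hyperbolic metric, and let $\cP$ be the
{\it affine group}, made of the isometries $z\mapsto az+b$ with $a>0$ and $b\in\R$. A polygonal
tiling of $\bH^2$ has {\it finite affine type} when its tiles fall into finitely many classes modulo
$\cP$. The basic example is due to R. Penrose \cite{Pen}. The images of such a tiling under $\cP$ can
be completed into a compact $\cP$-space, the {\it hull} of the tiling. When the action is free, the
hull is laminated by hyperbolic planes and is a $\cP$-{\it solenoid} in the sense of R. Benedetti
and J.-M. Gambaudo \cite{BG}.

Two families of measures describe how the tiles are distributed. Dynamics provides the measures
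invariant under $\cP$. The geometry of the leaves provides the harmonic measures of L. Garnett
\cite{Ga}. S. Petite showed that the two families coincide \cite[Theorem 1.1]{Pe}, and this is the
result we prove again here.

\begin{theo}[S. Petite]\label{theo1}
Let $M$ be a $\cP$-solenoid and let $\mu$ be a finite measure on $M$. Then $\mu$ is harmonic if and
only if it is $\cP$-invariant.
\end{theo}

\noindent Our argument applies to every continuous action of $\cP$ on a compact metric space, free or
not. The combinatorial description of the invariant measures and the examples which follow this
theorem in \cite{Pe} are not revisited.

\medskip

The proof in \cite{Pe} starts from Garnett's structure theorem, which disintegrates a harmonic
measure in each box into harmonic densities on the slices. The densities are extended to whole
leaves, and the boxes are subdivided according to return times. This shows that the integral of a
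translated test function, multiplied by the height $y$, is a harmonic function of the translation.
Pick's integral formula identifies this function. For the converse, the measure is disintegrated
again and its conditional measures are shown to be Haar measures.

Later work deals with general compact laminations by hyperbolic surfaces. M. Mart\'inez \cite{Ma} and
Y. Bakhtin and Mart\'inez \cite{BM} identify their harmonic measures with the $\cP$-invariant measures
on the unit tangent bundle, using the heat kernel, disintegration and Herglotz's theorem. The shorter
and more general proofs of S. Alvarez \cite{Al} and of C. Connell and Mart\'inez \cite{CM} rest on
the local densities and their Poisson representation. There is also a general principle for random
walks, by which a Liouville property forces stationary measures to be invariant (see
\cite[Section 6]{KL}). To apply it here, one would have to show that a harmonic measure is stationary
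for the Brownian motion, and then prove the appropriate Liouville property.

We keep from \cite{Pe} the auxiliary function, called $H$ below, and the idea of identifying it by a
Liouville theorem. The simplification comes from a pointwise identity (Lemma \ref{lemid}) which
computes $\Delta H$ for {\it any} finite measure. This identity replaces the whole local theory of
harmonic measures, and it serves for both implications. The Liouville theorem (Lemma \ref{lemliou})
is classical: see \cite{BB}, and \cite[Lemma 4.1]{Pe}. We prove it by comparing a function with its
image under an inversion. This comparison comes from the method of moving spheres of Y. Y. Li and
M. Zhu \cite{LZ}, which L. Wang and Zhu \cite{WZ} applied to Liouville theorems in a half-space. In
our case one application of the minimum principle is enough.

\medskip

Section 2 fixes the definitions. Section 3 contains the two lemmas and the proof of Theorem
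\ref{theo1}. Section 4 collects some remarks, on which the proof does not depend.

\section{Background on affine solenoids}

\subsection{The action of the affine group}

We identify the map $z\mapsto yz+x$ of $\cP$ with the point $(x,y)$ of $\bH^2$. The identity is
$e=(0,1)$, and for $g=(x,y)$ and $h=(u,v)$ we have
$$hg=(u+vx,\ vy),\qquad hg^{-1}=\Big(u-\frac vy\,x,\ \frac vy\Big).$$
Left translations are isometries. They preserve the area $dg=dx\,dy/y^2$ and commute with the
Laplacian $\Delta=y^2(\partial_x^2+\partial_y^2)$. We write $\Delta_g$ or $\Delta_h$ to specify the
variable on which it acts.

A $\cP$-solenoid is a compact metric space $M$ covered by boxes $V\times C$, with $V$ open in $\cP$
and $C$ totally disconnected, whose changes of charts are left translations in the first coordinate.
Right multiplication in that coordinate is required to extend to a free continuous right action
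$(m,g)\mapsto m.g$ on $M$. Each orbit map $h\mapsto m.h$ is then an isometry from $\bH^2$ onto a leaf,
so the Laplacian along the leaves is
$$\Delta f(m)=\Delta_h\big[f(m.h)\big]_{h=e}.$$
From now on we use only this formula, the compactness of $M$ and the continuity of the action.

\subsection{Harmonic measures}

Let $A^0(M)$ be the space of functions $f:M\to\R$ such that $f(m.h)$ is smooth in $h$ and is
continuous on $M\times\cP$ together with all its derivatives in $h$. On a solenoid these are the
usual test functions: they are smooth on the slices and depend continuously, in the $C^\infty$
topology, on the transverse parameter. For $f\in A^0(M)$ and $g\in\cP$, the translate
$$f_g(m)=f(m.g^{-1})$$
also belongs to $A^0(M)$, because $h\mapsto hg^{-1}$ is smooth.

The space $A^0(M)$ is uniformly dense in the continuous functions. Indeed, let $f$ be continuous and
let $\psi\geq0$ be smooth on $\cP$, with compact support and integral $1$. The function
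$\tilde f(m)=\int f(m.g)\psi(g)\,dg$ satisfies $\tilde f(m.h)=\int f(m.g)\psi(h^{-1}g)\,dg$, so it
lies in $A^0(M)$. It tends uniformly to $f$ when the support of $\psi$ shrinks to $e$.

\begin{defn}
A finite positive Borel measure $\mu$ on $M$ is {\rm harmonic} if $\int\Delta f\,d\mu=0$ for every
$f\in A^0(M)$. It is {\rm invariant} if $\mu(B.g)=\mu(B)$ for every Borel set $B$ and every
$g\in\cP$.
\end{defn}

\noindent By density, $\mu$ is invariant if and only if $\int f_g\,d\mu=\int f\,d\mu$ for all
$f\in A^0(M)$ and $g\in\cP$. Allowing measurable test functions does not change the notion of
harmonic measure (Remark \ref{remtest}).

\section{Invariance of harmonic measures}

\subsection{Two lemmas}

The first lemma transfers the Laplacian from the solenoid to the group.

\begin{lemm}\label{lemid}
For $f\in A^0(M)$, $m\in M$ and $g=(x,y)\in\cP$,
$$\Delta_g\big[\,y\,f_g(m)\big]=y\,(\Delta f_g)(m).$$
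\end{lemm}

\begin{dem}
Write $h=(u,v)$ and $\varphi(h)=f(m.h)$, and consider
$$\Phi(u,v,x,y)=y\,f_g(m.h)=y\,\varphi\Big(u-\frac vy\,x,\ \frac vy\Big).$$
Differentiating twice in $x$ and twice in $u$ gives $y^2\Phi_{xx}=v^2\Phi_{uu}$. Moreover $\Phi$ is
homogeneous of degree $1$ in $(v,y)$. Hence $\Phi_y$ and $\Phi_v$ are homogeneous of degree $0$, and
Euler's relation gives $y^2\Phi_{yy}=-vy\,\Phi_{vy}=v^2\Phi_{vv}$. Adding the two equalities, we get
$\Delta_g\Phi=\Delta_h\Phi$. At $h=e$ this is the statement.
\end{dem}

For the second lemma we use the minimum principle in the following form: a harmonic function on a
bounded plane domain is non-negative if its lower limit at every boundary point is non-negative.

\begin{lemm}\label{lemliou}
If $H$ is harmonic on $\bH^2$ and $0\leq H(x,y)\leq Cy$ for some constant $C$, then $H(x,y)/y$ is
constant.
\end{lemm}

\begin{dem}
We use complex notation. Take $z,z'\in\bH^2$ with $\im z<\im z'$. The Euclidean line through these
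points meets the real axis at a point $a$. Put $r=\sqrt{|z-a|\,|z'-a|}$ and let $\sigma$ be the
inversion in the circle of centre $a$ and radius $r$. It preserves $\bH^2$ and sends $z$ to $z'$,
and $z$ lies in the half-disc $D=\{\zeta\in\bH^2\ |\ |\zeta-a|<r\}$.

Since $\sigma$ is anticonformal, $H\circ\sigma-H$ is harmonic on $\bH^2$. It vanishes on the
semicircle bounding $D$, which $\sigma$ fixes pointwise. It is at least $-C\,\im\zeta$ at each point
$\zeta$, so its lower limit at every point of the diameter $[a-r,a+r]$ is non-negative. By the
minimum principle it is non-negative on $D$. Therefore
$$H(z)\leq H(z')\quad\hbox{whenever}\quad \im z<\im z'.$$
By continuity this also holds when $\im z=\im z'$, so $H$ depends only on $y$. Being harmonic, it is
an affine function of $y$, and it tends to $0$ with $y$.
\end{dem}

\subsection{Proof of Theorem \ref{theo1}}

Let $\mu$ be a finite measure on $M$ and let $f\in A^0(M)$. For $g=(x,y)$, set
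$$H(g)=y\int_M f_g\,d\mu .$$
Since $M$ is compact we may differentiate under the integral sign, and Lemma \ref{lemid} gives
\begin{equation}\label{eq1}
\Delta H(g)=y\int_M\Delta f_g\,d\mu .
\end{equation}

Suppose that $\mu$ is harmonic. By (\ref{eq1}), the function $H$ is harmonic. Adding a constant to
$f$, we may assume $f\geq0$, and then $0\leq H\leq \mu(M)(\max f)\,y$. By Lemma \ref{lemliou}, the
integral $\int f_g\,d\mu$ does not depend on $g$. So $\mu$ is invariant.

Conversely, suppose that $\mu$ is invariant. Then $H$ is a constant multiple of $y$, so
$\Delta H=0$. At $g=e$, equation (\ref{eq1}) reads $\int\Delta f\,d\mu=0$. So $\mu$ is harmonic.
\hfill$\square$

\section{Remarks and examples}

\begin{rem}\label{remtest}\rm
Harmonic measures are also characterized in \cite{Pe} by means of bounded measurable test functions,
smooth along the leaves. Theorem \ref{theo1} holds for this definition too. The class of test
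functions is larger, so only the converse implication needs checking. Let $\mu$ be invariant, and let
$f$ be such a function, with $\Delta f$ integrable. Take $\psi$ as in Section 2.2. For each $m$,
Green's formula gives
$$\int_\cP\psi(g)\,(\Delta f)(m.g)\,dg=\int_\cP\Delta\psi(g)\,f(m.g)\,dg .$$
Integrating in $m$, and using Fubini's theorem and the invariance of $\mu$, we obtain
$\int\Delta f\,d\mu=\int\Delta\psi\,dg\cdot\int f\,d\mu=0$.
\end{rem}

\begin{rem}\rm
The finiteness of $\mu$ is what provides the bound $H\leq Cy$, and the theorem fails for infinite
measures on non-compact spaces. For example, let $\cP$ act on itself on the right, let $\mu$ be the
hyperbolic area, and use compactly supported test functions. Then $\mu$ is harmonic, but
$\int f_g\,d\mu=y^{-1}\int f\,d\mu$. Here $H$ is a constant instead of a multiple of $y$.
\end{rem}

\begin{rem}\rm
The same proof works for the group of maps $\xi\mapsto y\xi+x$ of $\R^d$, identified with
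$\bH^{d+1}$. The Laplacian is now $y^2\sum_j\partial_{x_j}^2+y\partial_y(y\partial_y-d)$, and the
weight $y$ is replaced by $y^d$. In Lemma \ref{lemid} the function $\Phi$ becomes homogeneous of
degree $d$, so that $v\partial_v\Phi=(d-y\partial_y)\Phi$, and again $\Delta_g\Phi=\Delta_h\Phi$. In
Lemma \ref{lemliou} the inversion $\sigma$ is a hyperbolic isometry, and the minimum principle holds
for the hyperbolic Laplacian. So $H$ depends only on $y$, whence $H=\alpha y^d+\beta$, and the bound
$0\leq H\leq Cy^d$ forces $\beta=0$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Al} S. Alvarez, {\it Harmonic measures and the foliated geodesic flow for foliations with
negatively curved leaves}, arXiv:1311.3267.

\bibitem{BM} Y. Bakhtin, M. Mart\'inez, {\it A characterization of harmonic measures on laminations
by hyperbolic Riemann surfaces}, Ann. Inst. H. Poincar\'e Probab. Statist. 44 (2008), 1078--1089.

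\bibitem{BG} R. Benedetti, J.-M. Gambaudo, {\it On the dynamics of $G$-solenoids. Applications to
Delone sets}, Ergodic Theory Dynam. Systems 23 (2003), 673--691.

\bibitem{BB} H. P. Boas, R. P. Boas, {\it Short proofs of three theorems on harmonic functions},
Proc. Amer. Math. Soc. 102 (1988), 906--908.

\bibitem{CM} C. Connell, M. Mart\'inez, {\it Harmonic and invariant measures on foliated spaces},
arXiv:1509.00695.

\bibitem{Ga} L. Garnett, {\it Foliations, the ergodic theorem and Brownian motion}, J. Funct. Anal.
51 (1983), 285--311.

\bibitem{KL} A. Karlsson, F. Ledrappier, {\it Noncommutative ergodic theorems}, arXiv:1110.6847.

\bibitem{LZ} Y. Y. Li, M. Zhu, {\it Uniqueness theorems through the method of moving spheres}, Duke
Math. J. 80 (1995), 383--417.

\bibitem{Ma} M. Mart\'inez, {\it Measures on hyperbolic surface laminations}, Ergodic Theory Dynam.
Systems 26 (2006), 847--867.

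\bibitem{Pen} R. Penrose, {\it Pentaplexity}, Math. Intelligencer 2 (1979), 32--37.

\bibitem{Pe} S. Petite, {\it On invariant measures of finite affine type tilings},
arXiv:math/0412290.

\bibitem{WZ} L. Wang, M. Zhu, {\it Liouville theorems on the upper half space}, arXiv:1902.05187.

\end{thebibliography}

\end{document}
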